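\documentclass[12pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\gt}{g_4^{\mathrm{top}}}
\newcommand{\gs}{g_{\mathrm{st}}}
\newcommand{\smax}{\widehat{\sigma}}
\newcommand{\dg}{^{\circ}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The Duistermaat index and the four-genus of positive braids]
{The Duistermaat index and positive braid knots with topological
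four-genus below half the genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The smooth four-genus of a positive braid knot equals its Seifert
genus. Feller's signature conjecture predicted that a locally flat
surface in the four-ball can never save more than half of this genus.
The conjecture was recently disproved, but a small signature does not by
itself produce a surface.

We show that the geometric prediction is false as well. For an explicit
sequence of positive five-strand braid knots, the ratio of the
topological four-genus to the Seifert genus converges to a number
between $57/117$ and $58/117$. Five is the least number of strands for
which the ratio can drop below one half.

The proof treats the insertion of a crossing as a change of boundary
conditions, whose effect on each Levine--Tristram signature is given by
a Duistermaat index. The surfaces are obtained from a splitting result
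for Hermitian forms over $\Z[t^{\pm1}]$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Let $K$ be a knot in $S^3$, with Seifert genus $g(K)$ and signature
$\sigma(K)$. Its \emph{topological four-genus} $\gt(K)$ is the least
genus of an oriented locally flat surface in the four-ball with boundary
$K$. It satisfies
\begin{equation}\label{eq:classical}
  \tfrac12|\sigma(K)|\le \gt(K)\le g(K).
\end{equation}
Suppose that $K$ is the closure of a positive braid. Then no
\emph{smooth} surface has genus less than $g(K)$ \cite{KM,Rud93}, while
locally flat ones often do \cite{Rud84,BFLL}. The ratio $\gt/g$ on
positive braid knots therefore measures the difference between the two
categories.

Feller \cite{Fel15} conjectured that every nontrivial positive braid
knot satisfies $|\sigma(K)|>g(K)$, and proved this for braids on at most
four strands \cite{Fel18}. By \eqref{eq:classical}, the conjecture
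implies
\begin{equation}\label{eq:half}
  \gt(K)>\tfrac12\,g(K).
\end{equation}
Counterexamples to the signature inequality have recently appeared in
\cite{Below}. The failure of that inequality does not decide
\eqref{eq:half}, for two reasons. The signature is only one member of the
family of Levine--Tristram signatures $\sigma_\omega$, any of which may
still enforce \eqref{eq:half}. Moreover, all of these are lower bounds,
whereas a counterexample to \eqref{eq:half} requires a surface.

In this paper we determine the numbers of strands for which
\eqref{eq:half} holds. Our signature computation has a parallel in spectral theory.
Berkolaiko, Cox, Latushkin and Sukhtaiev \cite{BCLS} showed that a
finite-dimensional change of boundary conditions shifts an eigenvalue
count by a Duistermaat index \cite{Dui}, which records the position of
the Cauchy data space relative to the two boundary conditions. This
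replaces the usual bound by the rank with an equality. We start from a
four-strand braid whose signatures lie exactly on the threshold
\eqref{eq:half} for half of all $\omega$, and insert one crossing in each
period. The rank bound does not say on which side of the threshold the
new braid lies. The sign of a Schur complement, which we express through such an index, does, for all $\omega$ at once.

\subsection{Main results}
Let $a_1,\dots,a_{n-1}$ be the standard generators of the braid group
$B_n$, and put
\begin{equation}\label{eq:beta}
  \tau:=a_2a_1a_3a_2,\qquad \beta:=\tau^3a_4\in B_5 .
\end{equation}

\begin{theorem}\label{thm:main}
The closure $K_N$ of the positive braid $\beta^{6N}a_1a_2a_3a_4$ is a
knot of genus $39N$. The following limit exists and satisfies
\begin{equation}\label{eq:main}
  \frac{57}{117}\le\lim_{N\to\infty}\frac{\gt(K_N)}{g(K_N)}
  \le\frac{58}{117}<\frac12 .
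\end{equation}
\end{theorem}

Together with Feller's theorem on four-braids, this gives a complete
answer in terms of the number of strands.

\begin{corollary}\label{cor:strands}
Inequality \eqref{eq:half} holds for all nontrivial knots that are
closures of positive $n$-braids if and only if $n\le4$. For every
$n\ge5$ there are infinitely many such knots with braid index exactly
$n$ and $\gt<0.496\,g$.
\end{corollary}

The proof has two ingredients. To state the first, fix
$u\in(0,\pi/2)$ and write $\omega=-e^{-2iu}$. Let $G$ be the
tridiagonal matrix of size $n-1$ with $2\sin u$ on the diagonal and $-1$
next to it. To a positive word $w=a_{i_1}\cdots a_{i_c}$ and a parameter
$x\in(0,\pi)$ we attach the Hermitian $c\times c$ matrix
\begin{equation}\label{eq:Q}
  Q_w(x)_{jk}:=\delta_{jk}\cos u
  +\tfrac12\big(\cot x-i\sgn(k-j)\big)\,G_{i_ji_k},
\end{equation}
and its mean signature
\begin{equation}\label{eq:F}
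  F_w(u):=\frac1\pi\int_0^\pi\sign Q_w(x)\,dx .
\end{equation}
We will see in Section~\ref{sec:forms} that $F_w(u)$ is the growth rate
of $\sigma_\omega$ along the powers of $w$.

Let $S\subset\{1,\dots,c\}$ be a set of letters and let $\cK:=\C^S$.
Deleting these letters amounts to imposing the Dirichlet condition
$z|_S=0$ on vectors $z\in\C^c$, and keeping them amounts to a Neumann
condition. The corresponding \emph{Cauchy data space} is
\begin{equation}\label{eq:M}
  \cM(x):=\big\{\big(z|_S,\,-(Q_w(x)z)|_S\big):
  (Q_w(x)z)_j=0\text{ for all }j\notin S\big\}\subset\cK\oplus\cK .
\end{equation}

\begin{theorem}\label{thm:shift}
Let $w'$ be obtained from $w$ by deleting the letters in $S$. Then
$\cM(x)$ is a Lagrangian plane for all but finitely many $x$, and
\begin{equation}\label{eq:shift}
  F_w(u)-F_{w'}(u)=|S|-\frac2\pi\int_0^\pi
  \iota\big(\cK\oplus0,\,0\oplus\cK,\,\cM(x)\big)\,dx ,
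\end{equation}
where $\iota$ is the Duistermaat index.
\end{theorem}

The threshold \eqref{eq:half} corresponds to a signature of $1/2$ per
crossing. By \eqref{eq:shift}, a new crossing contributes less than this
exactly when the mean value of its index exceeds $1/4$. For the last
letter of $\beta$ we show that the mean value is at least $5/18$
throughout the relevant range of $u$.

The second ingredient converts signature estimates into surfaces. Let
$\smax(K)$ be the maximum of $|\sigma_\omega(K)|$ over the points
$\omega$ of the unit circle that are not roots of the Alexander
polynomial. Following Livingston \cite{Liv10}, define the \emph{stable
four-genus} by $\gs(K):=\lim_{M\to\infty}\gt(\#^MK)/M$.

\begin{theorem}\label{thm:stable}
If the Alexander module of a knot $K$ is generated by $r$ elements, then
\begin{equation}\label{eq:stable}
  \tfrac12\smax(K)\le\gs(K)\le\tfrac12\smax(K)+2r .
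\end{equation}
\end{theorem}

For closures of $n$-braids one can take $r=n-1$, so the error term does
not grow with the length of the braid.

\subsection{Related results and possible extensions}
Linear lower bounds for the signature of positive braids were proved in
\cite{Fel15,BDL,Fel18,GL}. The strongest of these, due to Greene and
Liechti \cite{GL}, gives $\gt>g/4$. In the other direction, the
asymptotic ratio $\gt/g$ for large torus knots was bounded by $3/4$ in
\cite{BFLL}, by $2/3$ in \cite{McC} and by $14/27$ in \cite{BBL}. The
last is the smallest upper bound we know of in the literature for
positive braid knots, and it is consistent with \eqref{eq:half}. Like
those bounds, ours rests ultimately on Freedman's disc theorem, which we
use through a theorem of Feller and Lewark \cite{FL}.

The connection between signatures of braids, the Burau representation
and the Meyer cocycle is due to Gambaudo and Ghys \cite{GG}.
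Theorem~\ref{thm:shift} is an averaged, finite-dimensional form of the
Dirichlet--Neumann comparison in \cite[Sec.~7.3]{BCLS}.
Lemma~\ref{lem:witt} below is a weak form of a theorem of Livingston
\cite{Liv11} on Witt classes over $\Q(t)$, and we include its short
proof. The maximal signature does not in general equal $2\gt$, even for
positive three-braids; see Yanagida \cite{Yan}.

We do not determine the infimum of $\gt/g$ over positive braid knots. By
\cite{GL} and Theorem~\ref{thm:main} it lies in $[1/4,\,58/117]$, and we
have not tried to optimize the upper endpoint.

\subsection*{Outline of paper}
Section~\ref{sec:forms} relates the matrices \eqref{eq:Q} to signatures
and computes $F_\tau$. In Section~\ref{sec:cauchy} we prove
Theorem~\ref{thm:shift} and apply it to $\beta$.
Theorem~\ref{thm:stable} is proved in Section~\ref{sec:stable}, and
Theorem~\ref{thm:main} in Section~\ref{sec:proof}.
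Section~\ref{sec:examples} contains Corollary~\ref{cor:strands} and other
consequences. An elementary estimate is deferred to
Appendix~\ref{app:trig}.

\subsection*{Notation and conventions}
The signature of a Hermitian matrix is denoted by $\sign$, and the sign
of a real number by $\sgn$, with $\sgn0=0$. For a Seifert matrix $V$ we
set $\sigma_\omega=\sign\big((1-\omega)V+(1-\bar\omega)V^T\big)$, with
the convention that positive braids have positive signature. Since
$\sigma_{\bar\omega}=\sigma_\omega$, and $\sigma_\omega$ is locally
constant away from the roots of the Alexander polynomial, $\smax$ is the
essential supremum of $|\sigma_\omega|$ over $u\in(0,\pi/2)$. We write
$\Lambda=\Z[t^{\pm1}]$. For a matrix $X$ over $\Lambda$, the matrix $X^*$
is its transpose with $t$ replaced by $t^{-1}$.

\section{Quasiperiodic forms and signatures}\label{sec:forms}

Throughout this section $w=a_{i_1}\cdots a_{i_c}$ is a positive word in
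$B_n$.

\subsection{The Seifert form}
We first identify $Q_w(\pi/2)$ with an extension of the form that
defines $\sigma_\omega$.

\begin{lemma}\label{lem:seifert}
If every generator occurs in $w$, then the closure $\widehat w$
satisfies
\[
  \big|\sigma_\omega(\widehat w)-\sign Q_w(\pi/2)\big|\le n-1 .
\]
\end{lemma}

\begin{proof}
The first homology of the standard Seifert surface has a basis of
\emph{bricks}. A brick in column $l$ is a pair $b=(j,k)$, $j<k$, of
consecutive occurrences of $a_l$. Up to transposition, which does not
affect $\sigma_\omega$, the Seifert matrix is as follows; see
\cite{Col}. We have $V(b,b)=1$, and $V(b,b')=-1$ if $b'$ immediately
follows $b$ in the same column. If $b$ in column $l$ and $b'$ in column
$l+1$ interleave, then one of $V(b,b')$ and $V(b',b)$, the same one for
all such pairs, equals $\pm1$, with opposite signs according to which
brick starts first. All other entries vanish. Since
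$1-\omega=2e^{-iu}\cos u$, we have
$\sigma_\omega=\sign(e^{iu}V+e^{-iu}V^T)$.

Identify the brick $(j,k)$ with the difference of the $j$th and $k$th
coordinate vectors of $\C^c$. The bricks then span a subspace of
codimension $n-1$. By \eqref{eq:Q}, the value of $Q_w(\pi/2)$ on a pair
$(b,b')$ is $2\cos u$ if $b=b'$, and is $-e^{iu}$ if $b'$ immediately
follows $b$. It is $i$ if the bricks interleave in adjacent columns and
$b$ starts first. Apart from the conjugates of these, all other values
vanish. After multiplying the bricks of each column by a suitable
constant of modulus one, we obtain the matrix $e^{iu}V+e^{-iu}V^T$.
Restriction to a subspace changes the signature by at most the
codimension, and the lemma follows.
\end{proof}

\subsection{The transfer matrix}
Let $e_1,\dots,e_{n-1}$ be the standard basis of $\C^{n-1}$, and let
$[y,y']:=\bar y^{\,T}Gy'$. Put $s:=ie^{-iu}$, so that $s^2=\omega$ and
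$s+s^{-1}=2\sin u$, and define
\begin{equation}\label{eq:burau}
  R_ly:=y-s\,[e_l,y]\,e_l,\qquad T_w:=R_{i_c}\cdots R_{i_1}.
\end{equation}
Thus $R_le_l=-\omega e_l$ and $R_le_{l\pm1}=e_{l\pm1}+se_l$. This is the
reduced Burau representation, and it preserves $[\cdot,\cdot]$, which is
Squier's form \cite{Squ}.

Given $z\in\C^c$ and $x\in(0,\pi)$, there is a unique path
$y_0,\dots,y_c$ in $\C^{n-1}$ with
\begin{equation}\label{eq:path}
  y_j=y_{j-1}+z_je_{i_j},\qquad y_c=e^{2ix}y_0 .
\end{equation}

\begin{lemma}\label{lem:path}
For this path,
\begin{equation}\label{eq:EL}
  (Q_w(x)z)_j=z_j\cos u+\tfrac i2\,[e_{i_j},\,y_{j-1}+y_j].
\end{equation}
This number vanishes if and only if $y_j=R_{i_j}y_{j-1}$. In particular,
$Q_w(x)$ is invertible unless $e^{2ix}$ is an eigenvalue of $T_w$.
\end{lemma}

\begin{proof}
We have $\sum_kz_ke_{i_k}=y_c-y_0$ and
$\sum_k\sgn(k-j)z_ke_{i_k}=y_0+y_c-y_{j-1}-y_j$. The boundary condition
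in \eqref{eq:path} is equivalent to $i(y_0+y_c)=(y_c-y_0)\cot x$, and
\eqref{eq:EL} follows. Its right-hand side equals
$e^{iu}z_j+i[e_{i_j},y_{j-1}]$, which is zero precisely when
$z_j=-s[e_{i_j},y_{j-1}]$. Finally, if $Q_w(x)z=0$, then
$T_wy_0=e^{2ix}y_0$, and $y_0=0$ forces $z=0$.
\end{proof}

The next statement is an iteration formula of the kind introduced by
Bott \cite{Bot}.

\begin{proposition}\label{prop:bott}
For all $N\ge1$ and $u\in(0,\pi/2)$,
\begin{equation}\label{eq:bott}
  \big|\sign Q_{w^N}(\pi/2)-NF_w(u)\big|\le2c(n-1).
\end{equation}
Consequently $F_{w^k}=kF_w$ for every $k\ge1$.
\end{proposition}

\begin{proof}
We have
$Q_{w^N}(\pi/2)=I_N\otimes Q_w(\pi/2)+\frac12J\otimes(G_{i_ji_k})_{j,k}$,
where $J_{pq}=-i\sgn(q-p)$. If $\zeta=e^{2ix}$ and $\zeta^N=-1$, then
$(\zeta^q)_q$ is an eigenvector of $J$ with eigenvalue
$-i(\zeta+\dots+\zeta^{N-1})=\cot x$. Therefore
\[
  \sign Q_{w^N}(\pi/2)=\sum_{p=1}^N
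  \sign Q_w\Big(\frac{(2p-1)\pi}{2N}\Big).
\]
This is $N$ times a Riemann sum for \eqref{eq:F}. The integrand is
bounded by $c$ and, by Lemma~\ref{lem:path}, is locally constant away
from at most $n-1$ points. This gives \eqref{eq:bott}.
\end{proof}

\subsection{The unperturbed braid}
The word $\tau$ is a crossing of two pairs of parallel strands. The next
lemma shows that its signature per crossing is exactly $1/2$ for all
$u\le\pi/4$.

\begin{lemma}\label{lem:tau}
We have $F_\tau(u)=\min\{2,\,4-8u/\pi\}$.
\end{lemma}

\begin{proof}
Put $X=x+u\in(u,\pi+u)$. The matrix $2\sin x\,Q_\tau(x)$ has diagonal
entries $2\sin X$. Its entries in positions $12$, $13$, $24$ and $34$
equal $-e^{-ix}$, the entry in position $14$ is $2e^{-ix}\sin u$, and the
entry in position $23$ is zero. The Schur complement of the middle
$2\times2$ block is
\[
  \frac1{\sin X}
  \begin{pmatrix}-\cos2X&b\\ \bar b&-\cos2X\end{pmatrix},
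  \qquad b=e^{-ix}\big(i\sin x-\cos(x+2u)\big).
\]
Since $|b|^2=1-\sin2X\sin2u$, its determinant has the sign of
$\sin2X\,(\sin2u-\sin2X)$. With $u'=\min\{u,\pi/2-u\}$, this is positive
exactly for $X\in(\pi/2-u',\pi/2)\cup(\pi,\pi+u')$. On both intervals
the Schur complement is positive definite, and almost everywhere else its
signature is zero. The middle block has signature $2\sgn\sin X$. Hence
$\pi F_\tau=2(\pi-2u)+4u'$.
\end{proof}

\section{The Cauchy data space}\label{sec:cauchy}

\subsection{The shift formula}
We give $\cK\oplus\cK$ the symplectic form
$\langle v_0,v_1'\rangle-\langle v_1,v_0'\rangle$. The Duistermaat index
is an integer-valued symplectic invariant of ordered triples of
Lagrangian planes. We need the following evaluation from
\cite[Sec.~3.3]{BCLS}: if $\cM$ is the graph of a Hermitian operator $M$
on $\cK$, then
\begin{equation}\label{eq:DN}
  \iota(\cK\oplus0,\,0\oplus\cK,\,\cM)=n_{0+}(M),
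\end{equation}
the number of non-negative eigenvalues of $M$.

\begin{proof}[Proof of Theorem~\ref{thm:shift}]
By \eqref{eq:Q}, $Q_{w'}(x)$ is the principal submatrix of $Q_w(x)$ on
the complement of $S$. By Lemma~\ref{lem:path}, both matrices are
invertible for all but finitely many $x$. For such $x$, let $m(x)$ be
the Schur complement of $Q_{w'}(x)$ in $Q_w(x)$. It is an invertible
Hermitian operator on $\cK$, and $\cM(x)$ is the graph of $-m(x)$.
Additivity of inertia and \eqref{eq:DN} give
\[
  \sign Q_w(x)-\sign Q_{w'}(x)=\sign m(x)
  =|S|-2\iota\big(\cK\oplus0,\,0\oplus\cK,\,\cM(x)\big).
\]
Integrating over $x$ completes the proof.
\end{proof}

\subsection{Inserting one crossing}
We now take $w=\beta$ and let $S$ consist of the last letter. Then
$w'=\tau^3$, and $\cM(x)$ is a line in $\C^2$ with slope $-m(x)$.

\begin{proposition}\label{prop:m}
Let $u\ne\pi/4$ and $\varphi=2x+6u$. For all but finitely many $x$,
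\begin{equation}\label{eq:m}
  m(x)=\frac{2\sin\varphi\sin(\varphi+u)-(1+2\cos2u)\cos(\varphi-3u)}
  {2\sin\varphi\,(\sin\varphi-\sin6u)} .
\end{equation}
\end{proposition}

\begin{proof}
Let $z\in\C^{13}$ satisfy $z_{13}=1$ and $(Q_\beta(x)z)_j=0$ for
$j\le12$, so that $m(x)=(Q_\beta(x)z)_{13}$. By Lemma~\ref{lem:path},
$y_{12}=T_\tau^3y_0$ and $y_{12}+e_4=y_{13}=e^{2ix}y_0$. Thus
\eqref{eq:EL} yields
\begin{equation}\label{eq:weyl}
  m(x)=\cos u+\tfrac i2
  \big[e_4,\,(e^{2ix}+T_\tau^3)(e^{2ix}-T_\tau^3)^{-1}e_4\big].
\end{equation}

Put $D=2\sin u$, $v_\pm=e_1\pm e_3$ and $v_0=e_2+v_+/D$. From
\eqref{eq:burau} we compute $T_\tau v_\pm=\pm\omega v_\pm$ and
$T_\tau e_2=-\omega^2e_2-s\omega v_+$. As $sD=1+\omega$, it follows that
$T_\tau v_0=-\omega^2v_0$. These three vectors are mutually orthogonal
for $[\cdot,\cdot]$, with
\[
  [v_\pm,v_\pm]=2D,\quad [v_0,v_0]=D-2/D\ne0,\quad
  [v_\pm,e_4]=\mp1,\quad [v_0,e_4]=-1/D .
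\]
Decompose $e_4$ into its components along $v_-,v_+,v_0$ and a remainder.
The remainder is orthogonal to $e_1,e_2,e_3$, and so is fixed by
$T_\tau$. In terms of
\[
  \mu:=\frac1{8\sin^2u},\qquad \nu:=\frac1{4\cos2u},
\]
the four components have self-pairings $D\mu$, $D\mu$, $-D(\mu+\nu)$ and
$D(1-\mu+\nu)$. The corresponding eigenvalues of $T_\tau^3$ are
$e^{-6iu}$, $-e^{-6iu}$, $-e^{-12iu}$ and $1$. Since
$i(e^{2ix}+e^{2i\theta})/(e^{2ix}-e^{2i\theta})=\cot(x-\theta)$,
equation \eqref{eq:weyl} becomes
\[
  m(x)=\cos u+\sin u\,\big(2\mu\cot\varphi+(\mu+\nu)\tan(x+6u)
  +(1-\mu+\nu)\cot x\big).
\]
We substitute
\[
  \cot x=\frac{\cos6u+\cos\varphi}{\sin\varphi-\sin6u},\qquad
  \tan(x+6u)=\frac{\cos6u-\cos\varphi}{\sin\varphi-\sin6u},
\]
and multiply by the denominator in \eqref{eq:m}. The result is
\[
  2\sin\varphi\sin(\varphi+u)
  -\Big(2\sin5u-\frac{\sin u\cos6u}{\cos2u}\Big)\sin\varphi
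  -\Big(\frac{\sin6u}{2\sin u}\Big)\cos\varphi .
\]
The two large parentheses equal $\sin u+\sin3u+\sin5u$ and
$\cos u+\cos3u+\cos5u$, respectively. These sums are
$(1+2\cos2u)\sin3u$ and $(1+2\cos2u)\cos3u$, which proves \eqref{eq:m}.
\end{proof}

\begin{corollary}\label{cor:Fbeta}
We have $|F_\beta(u)|\le58/9$ for almost every $u\in(0,\pi/2)$, and
$F_\beta(u)\to19/3$ as $u\to0$.
\end{corollary}

\begin{proof}
Let $\ell(u)\in[0,1]$ be the proportion of the circle
$\mathbb R/2\pi\Z$ on which the right-hand side of \eqref{eq:m} is
negative. By \eqref{eq:DN}, this is the mean value of the Duistermaat
index. Theorem~\ref{thm:shift}, Proposition~\ref{prop:bott} and
Lemma~\ref{lem:tau} give, for $u\ne\pi/4$,
\[
  F_\beta(u)=\min\{6,\,12-24u/\pi\}+1-2\ell(u).
\]
In particular $F_\beta\ge-1$. For $u\ge5\pi/18$ we get
$F_\beta\le13-20/3=57/9$. For $u<5\pi/18$, $u\ne\pi/6$,
Lemma~\ref{lem:trig} says that $\ell(u)\ge5/18$, so that
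$F_\beta\le7-5/9=58/9$.

As $u\to0$, the right-hand side of \eqref{eq:m} converges almost
everywhere to
$(1-2\cos\varphi)(2+\cos\varphi)/(2\sin^2\varphi)$. Hence
$\ell(u)\to1/3$ and $F_\beta(u)\to19/3$.
\end{proof}

\section{The stable four-genus}\label{sec:stable}

We call a Hermitian matrix $H$ over $\Lambda$ \emph{admissible} for $K$
if it presents the Blanchfield pairing of $K$ and $\sign H(1)=0$. Then
$\det H(1)=\pm1$, the size of $H$ is even, and its cokernel is the
Alexander module. Block sums of admissible matrices are admissible for
connected sums. We use two known results.

\begin{enumerate}
\item[(A)] Every knot has an admissible matrix $H$ with
$\sign H(\omega)=\pm\sigma_\omega(K)$ for $\omega\neq1$, the sign
depending only on conventions \cite[Sec.~2.2 and Sec.~3]{BF}.
\item[(B)] If $K$ has an admissible matrix of size $2h$, then
$\gt(K)\le h$ \cite[Thm.~1.1]{FL}.
\end{enumerate}

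If the Alexander module has $r$ generators, then the image of $H$ under
any homomorphism from $\Lambda$ to a field has corank at most $r$. The
\emph{Witt index} of $H$ over a field with involution is the largest
dimension of a subspace on which the form vanishes. We first find such a
subspace over $\Q(t)$, and then use it to split off a unimodular summand
over $\Lambda$.

\subsection{The rational Witt index}

\begin{lemma}\label{lem:witt}
Let $H$ be as in \textup{(A)}, of size $2h$, and suppose that the
Alexander module has $r$ generators. For infinitely many $M$, the Witt
index of $H^{\oplus2M}$ over $\Q(t)$ is at least
$M\big(2h-\smax(K)-2r\big)$.
\end{lemma}

\begin{proof}
Put $\xi=t+t^{-1}$ and regard $\sign H(\omega)$ as an even-valued step
function $\rho$ of $\xi\in(-2,2)$. We ignore values at finitely many
points. The jumps of $\rho$ occur at roots of a squarefree polynomial
$P\in\Q[\xi]$, and have absolute value at most $2r$.

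A product of rational linear factors and $\pm1$ can take any prescribed
signs at the real roots of $P$. Every multiple of $4$ in $[-4r,4r]$ is a
sum of $2r$ terms $\pm2$. Multiplying $P$ by such products, we therefore
find $f_1,\dots,f_{2r}\in\Q[\xi]$ for which
$\rho':=2\rho-\sum_j\sgn f_j$ jumps only at rational points. The function
$\rho'$ is even-valued and bounded by $L:=2\smax(K)+2r$, so
\[
  \rho'=\sum_{l=1}^L\sgn(\rho'+L+1-2l).
\]
Each summand is the sign of a rational polynomial. Thus $2\rho$ is the
signature function of a nondegenerate diagonal matrix $H'$ over
$\Q[\xi]$, of size $2\smax(K)+4r$.

Diagonalize $H\oplus H\oplus(-H')$ over $\Q(t)$, with entries
$d_j\in\Q(\xi)$. The associated quadratic form over $\Q(\xi)$ is
$\diag(1,4-\xi^2)\otimes\diag(d_j)$. It has signature zero at almost
every real $\xi$, and hence at every ordering of $\Q(\xi)$. By Pfister's
local--global principle, some multiple of it is hyperbolic. By
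Jacobson's theorem, a Hermitian form over a quadratic extension is
determined by its associated quadratic form; see
\cite[Chaps.~2 and~10]{Sch} for both results. So $H^{\oplus2M}$ is Witt
equivalent to $H'^{\,\oplus M}$ for infinitely many $M$. Its anisotropic
part then has dimension at most $M(2\smax(K)+4r)$, as required.
\end{proof}

\subsection{Isotropic frames}
In the next two statements, $H$ is an admissible matrix for $K$ of size
$2h$, with Witt index $q$ over $\Q(t)$, and the Alexander module has $r$
generators. We set $k:=q-r-3$.

\begin{lemma}\label{lem:frames}
Suppose $k>0$. There exist $2h\times k$ matrices over $\Lambda$ as
follows.
\begin{enumerate}
\item There are $A,B$ and an even integer $d>0$ with $A^*HA=0$ and
$A^*HB=dI$.
\item For every $b\ge1$ there are $Y,Z$ with
$Y^*HY\equiv0\pmod{d^b}$ and $Y^*HZ\equiv I\pmod p$ for all primes
$p\mid d$.
\end{enumerate}
\end{lemma}

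\begin{proof}
Let $\Bbbk$ be $\Q$ or $\F_p$, and suppose $H$ vanishes on a
$j$-dimensional subspace over $\Bbbk(t)$. The ring $\Bbbk[t^{\pm1}]$ is
a principal ideal domain, so this subspace meets $\Bbbk[t^{\pm1}]^{2h}$
in a free direct summand. Let the columns of $A_0$ be a basis of it.
Modulo each maximal ideal, $A_0^*H$ has rank at least $j-r$. Hence at
least $j-r$ entries of its Smith normal form are units. We obtain
matrices $A_1,B_1$ over $\Bbbk[t^{\pm1}]$, with $j-r$ columns, such that
\begin{equation}\label{eq:pid}
  A_1^*HA_1=0,\qquad A_1^*HB_1=I .
\end{equation}
For $\Bbbk=\Q$ we take $j=q$, discard three columns and clear
denominators. This proves (1).

By the Chinese remainder theorem, it is enough to prove (2) for powers of
a single prime $p$. The form $H$ is nondegenerate over $\F_p(t)$ because
$\det H(1)=\pm1$. A Hermitian form of dimension at least three over
$\F_p(t)$ defines a quadratic form in at least six variables over
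$\F_p(\xi)$. Such a form is isotropic, since $\F_p(\xi)$ is a
$C_2$-field \cite[Chap.~2]{Sch}. Splitting off planes, we see that the
Witt index of $H$ over $\F_p(t)$ is at least $h-1\ge q-1$. So
\eqref{eq:pid} gives $Y,Z$ over $\Lambda$, with $k+2$ columns, that
satisfy both congruences modulo $p$.

To lift them, suppose that $Y^*HY=p^b(E+E^*)$, and write
$Y^*HZ=I+pW$. Then $Y':=Y-p^bZE$ is congruent to $Y$ modulo $p$, and
\begin{equation}\label{eq:hensel}
  Y'^*HY'=-p^{b+1}(WE+E^*W^*)+p^{2b}E^*Z^*HZE .
\end{equation}
For odd $p$ we work modulo a fixed power of $p$. There every Hermitian
matrix has the form $E+E^*$, so \eqref{eq:hensel} can be iterated.

For $p=2$, a Hermitian matrix $U$ over $\Lambda$ has the form $E+E^*$ if
and only if $U(1)$ has even diagonal. The map
$v\mapsto v^TU(1)v\bmod2$ is linear, so this can be arranged by an
integral change of basis and the removal of one column of $Y$. We make
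the dual change in $Z$. We do this before the steps $b=1$ and $b=2$,
which leaves $k$ columns. For $b\ge2$ the right-hand side of
\eqref{eq:hensel} automatically has the form $2^{b+1}(E'+E'^*)$, and the
iteration continues without further loss.
\end{proof}

The frame $A$ splits off only after $d$ is inverted, while $Y$ is only
approximately isotropic. We combine them by placing them in consecutive
summands of a long direct sum.

\begin{proposition}\label{prop:split}
We have $\gs(K)\le h-q+r+3$.
\end{proposition}

\begin{proof}
For $k\le0$ this follows from (B), so assume $k>0$. Write
$\langle X,X'\rangle=X^*H^{\oplus(M+1)}X'$, and let a superscript $(j)$
place a matrix in the $j$th summand. We construct $X_1,\dots,X_M$ over
$\Lambda$, with $\langle X_l,X_j\rangle=0$ for all $l,j$, in the form
\begin{equation}\label{eq:X}
  X_j=Y_j^{(j+1)}+d^{\,b_j}B^{(j)}+\sum_{i\le j}A^{(i)}C_{ij}.
\end{equation}
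Here $b_j\ge3$, the matrices $Y_j,Z_j$ are given by
Lemma~\ref{lem:frames}(2) with $b=2b_j$, and each $k\times k$ matrix
$C_{ij}$ is divisible by $d$.

For any matrices of this form, $\langle X_l,A^{(i)}\rangle$ equals $0$
if $i<l$ and $d^{\,b_l+1}I$ if $i=l$. Consequently
\begin{equation}\label{eq:tri}
  \big(\langle X_l,A^{(i)}\rangle\big)_{l,i\le j}
  \quad\text{is invertible over }\Lambda[1/d].
\end{equation}

Suppose $X_1,\dots,X_{j-1}$ have been chosen. For a given $b=b_j$ we have
\[
  \langle X_j,X_j\rangle=d^{\,2b}U+d^{\,b+1}(C_{jj}+C_{jj}^*),
  \qquad U:=B^*HB+d^{-2b}\,Y_j^*HY_j,
\]
whatever the $C_{ij}$ with $i<j$ may be. This vanishes for
$C_{jj}=-\frac12d^{\,b-1}U$, which is divisible by $d^{\,b-2}$. The
remaining conditions are
\[
  \sum_{i<j}\langle X_l,A^{(i)}\rangle\,C_{ij}
  =-\big\langle X_l,\;d^{\,b}B^{(j)}+A^{(j)}C_{jj}\big\rangle,
  \qquad l<j.
\]
The right-hand sides are divisible by $d^{\,b-2}$. The matrix of the
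system does not depend on $b$ and satisfies \eqref{eq:tri}. For large $b$
the solution therefore has entries in $d\Lambda$. This completes the
construction.

Let $X=(X_1,\dots,X_M)$. We claim that $X^*H^{\oplus(M+1)}$ has full row
rank modulo every maximal ideal $\mathfrak m$ of $\Lambda$. If
$d\notin\mathfrak m$, this follows from \eqref{eq:tri}. If
$d\in\mathfrak m$, then $\mathfrak m$ contains a prime $p\mid d$, and
\eqref{eq:X} gives
$\langle X_l,Z_j^{(j+1)}\rangle\equiv\delta_{lj}I\pmod p$. So there is a
matrix $X'$ over $\Lambda$ with $\langle X,X'\rangle=I$.

The columns of $X$ and $X'$ have Gram matrix
$\left(\begin{smallmatrix}0&I\\I&*\end{smallmatrix}\right)$. It is
invertible over $\Lambda$ and has signature zero at $t=1$, so these
columns span an orthogonal direct summand of rank $2Mk$. The complement
is finitely generated and projective over $\Lambda$, hence free
\cite{Swa}. Removing a unimodular summand does not change the pairing on
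the cokernel. Thus the Gram matrix of the complement is admissible for
$\#^{M+1}K$, and (B) gives $\gt(\#^{M+1}K)\le(M+1)h-Mk$. Now divide by
$M+1$ and let $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
The lower bound follows from the inequality $\smax\le2\gt$ \cite{Pow} and
the additivity of signatures. For the upper bound, take $H$ and $M$ as in
Lemma~\ref{lem:witt}. The Alexander module of $\#^{2M}K$ has $2Mr$
generators, so Proposition~\ref{prop:split} applied to $H^{\oplus2M}$
gives
\[
  2M\gs(K)=\gs(\#^{2M}K)\le2Mh-M\big(2h-\smax(K)-2r\big)+2Mr+3 .
\]
Dividing by $2M$ and letting $M\to\infty$, we obtain \eqref{eq:stable}.
\end{proof}

\section{Proof of main theorem}\label{sec:proof}

The powers of a braid behave like connected sums, up to a bounded error
per factor. This allows us to pass from $\gs$ back to $\gt$.

\begin{proposition}\label{prop:limit}
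Let $w$ be a positive word of length $c\ge1$ that represents a pure braid
in $B_n$, and let $L_N$ be the closure of $w^Na_1\cdots a_{n-1}$. Then
$L_N$ is a knot of genus $cN/2$, and
\[
  \lim_{N\to\infty}\frac{\gt(L_N)}{g(L_N)}=\frac{\|F_w\|_{L^\infty}}{c}.
\]
\end{proposition}

\begin{proof}
The permutation of the braid is an $n$-cycle, so $L_N$ is a knot. The
standard Seifert surface has minimal genus \cite{Rud93} and first Betti
number $cN$. Deleting the last $n-1$ letters changes $\sign Q(\pi/2)$ by
at most $n-1$. Lemma~\ref{lem:seifert} and Proposition~\ref{prop:bott}
therefore give
\begin{equation}\label{eq:growth}
  \sigma_\omega(L_N)=NF_w(u)+O(1)
\end{equation}
uniformly in $u$. Hence $\smax(L_N)=N\|F_w\|_{L^\infty}+O(1)$.

We can pass from $L_N\#L_{N'}$ to $L_{N+N'}$ by $2n$ oriented band moves.
One move separates the summands, $n$ moves concatenate the two braids,
and $n-1$ moves delete one copy of $a_1\cdots a_{n-1}$. This is a
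cobordism of genus $n$. So the sequence $\gt(L_N)+n$ is subadditive, and
$\lambda:=\lim\gt(L_N)/N$ exists. Iterating the cobordism gives
$\gt(L_{MN})\le\gt(\#^ML_N)+nM$, and therefore
$N\lambda\le\gs(L_N)+n$.

The group of $L_N$ is generated by $n$ meridians, so its Alexander module
has $n-1$ generators. By Theorem~\ref{thm:stable},
\[
  N\lambda\le\tfrac12\smax(L_N)+3n-2 .
\]
Letting $N\to\infty$ we get $\lambda\le\frac12\|F_w\|_{L^\infty}$. The
reverse inequality follows from $\smax\le2\gt$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The permutation of $\tau^3$ is $(1\,3)(2\,4)$, so that of $\beta$ has one
cycle of length two and one of length three. Thus $w=\beta^6$ is a pure
braid of length $78$, and $F_w=6F_\beta$. By
Proposition~\ref{prop:limit}, $K_N$ is a knot of genus $39N$ and the
limit in \eqref{eq:main} equals $\|F_\beta\|_{L^\infty}/13$.
Corollary~\ref{cor:Fbeta} gives
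$57/9\le\|F_\beta\|_{L^\infty}\le58/9$.
\end{proof}

\section{Examples and applications}\label{sec:examples}

\subsection{The number of strands}

\begin{proof}[Proof of Corollary~\ref{cor:strands}]
For $n\le4$, Feller \cite[Thm.~1]{Fel18} proved that
$|\sigma(K)|>g(K)$, and \eqref{eq:half} follows. For $n\ge5$, let
$\gamma=(a_1\cdots a_{n-1})^{n+1}$ and let $K_N'$ be the closure of
$\beta^{6N}\gamma\in B_n$. This is a knot. Its braid index is $n$,
because the braid is positive and contains a full twist \cite{FW}.
Deleting $n(n-1)$ letters turns it into the closure of
$\beta^{6N}a_1\cdots a_{n-1}$, which destabilizes to $K_N$. Hence the
genus and the four-genus of $K_N'$ differ from those of $K_N$ by bounded
amounts. Since $58/117<0.496$, the claim follows from
Theorem~\ref{thm:main}.
\end{proof}

\subsection{Sharpness for four strands}
Take $w=\tau^2\in B_4$ in Proposition~\ref{prop:limit}. By
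Lemma~\ref{lem:tau}, the closures of $\tau^{2N}a_1a_2a_3$ satisfy
$\gt/g\to1/2$. So the constant in \eqref{eq:half} is optimal for positive
four-braids.

\subsection{The signature function}
By \eqref{eq:growth} and Corollary~\ref{cor:Fbeta}, the knots of
Theorem~\ref{thm:main} have
\[
  \sigma(K_N)=38N+O(1),\qquad \smax(K_N)\le\tfrac{116}{3}N+O(1),\qquad
  g(K_N)=39N .
\]
For the first equality we let $u\to0$, using that $-1$ is never a root of
the Alexander polynomial of a knot. Thus Feller's conjecture remains false
on five strands even if $|\sigma|$ is replaced by the maximal
Levine--Tristram signature. This conclusion does not use
Section~\ref{sec:stable}.

\appendix

\section{A trigonometric estimate}\label{app:trig}

In this appendix angles are written in degrees, while derivatives are
taken with respect to radian measure. Put $\alpha:=1+2\cos2u$ and
\[
  f_u(\varphi):=2\sin\varphi\sin(\varphi+u)-\alpha\cos(\varphi-3u),
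  \qquad
  \Delta(\varphi):=\sin\varphi\,(\sin\varphi-\sin6u).
\]

\begin{lemma}\label{lem:trig}
If $0<u\le50\dg$ and $u\ne30\dg$, then the subset
$\cN:=\{f_u\Delta<0\}$ of the circle has measure $|\cN|\ge100\dg$.
\end{lemma}

\begin{proof}
We will use the identities $\alpha=\sin3u/\sin u$ and
$\alpha\cos\psi=\cos(\psi-2u)+\cos\psi+\cos(\psi+2u)$. With
$\kappa:=90\dg-3u$ we have
\begin{align}
  f_u(180\dg-\psi)&=2\sin\psi\sin(\psi-u)-\alpha\sin(\psi-\kappa),
  \label{eq:back}\\
  \Phi(\varphi):=f_u(\varphi)/\sin\varphi
  &=2\sin(\varphi+u)-\alpha\cos3u\cot\varphi-\alpha\sin3u .
  \label{eq:Phi}
\end{align}
Moreover,
\begin{multline*}
  \partial_uf_u(\varphi)=2\sin\varphi\cos(\varphi+u)
  -(\cos u+3\cos3u+5\cos5u)\sin\varphi\\
  +(\sin u+3\sin3u+5\sin5u)\cos\varphi .
\end{multline*}
Both sums in parentheses are positive for $0<u\le22.5\dg$; the first
decreases to $\cos22.5\dg-2\sin22.5\dg>0$. Therefore
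\begin{equation}\label{eq:mono}
  \partial_uf_u(\varphi)<0\quad\text{for }0<u\le22.5\dg
  \text{ and }90\dg\le\varphi\le180\dg .
\end{equation}
Finally, we have two exact zeros,
\begin{equation}\label{eq:zeros}
  f_{18\dg}(108\dg)=0,\qquad f_{20\dg}(140\dg)=0 .
\end{equation}
Indeed, both terms in the definition of $f_u$ equal
$2\cos18\dg\sin54\dg$ in the first case, and $\cos20\dg-\frac12$ in the
second.

\emph{Case one: $0<u\le20\dg$.} On $(2u-60\dg,0)$ we have $\Delta>0$,
$|2\varphi+u|\le120\dg-5u$ and $|\varphi-3u|\le60\dg+u$. Hence
\begin{align*}
  f_u(\varphi)&=\cos u-\cos(2\varphi+u)-\alpha\cos(\varphi-3u)\\
  &\le\cos u+\cos(60\dg+5u)-\alpha\cos(60\dg+u)
  =\cos(60\dg+5u)-\cos(60\dg+3u)<0 .
\end{align*}
This interval contributes $60\dg-2u$ to $|\cN|$.

On $(0,180\dg)$ we have
$\Phi'(\varphi)\sin^2\varphi=\alpha\cos3u+2\cos(\varphi+u)\sin^2\varphi$,
where $\alpha\cos3u>5/4$. If $\cos(\varphi+u)<0$, the inequality of
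arithmetic and geometric means gives
\[
  -\cos(\varphi+u)\sin^2\varphi
  \le\Big(\frac{2\sin\varphi-\cos(\varphi+u)}3\Big)^3
  \le\frac{(5+4\sin u)^{3/2}}{27}<\frac35 .
\]
So $\Phi$ increases from $-\infty$ to $+\infty$ and has a single zero
$\varphi_0$. Since
\[
  f_u(45\dg+2u)\le2-\cos(45\dg-3u)-\sqrt2\cos u
  \le2-\cos45\dg-\sqrt2\cos20\dg<0,
\]
we have $\varphi_0>45\dg+2u$. By \eqref{eq:mono} and \eqref{eq:zeros},
$\varphi_0\le140\dg$, and $\varphi_0\le108\dg$ if $u\le18\dg$.

Let $\theta=\max\{6u,180\dg-6u\}$. Within $(0,180\dg)$, the function
$\Delta$ is positive on $(180\dg-\theta,\theta)$ and negative outside the
closure of this interval. If $\varphi_0\le\theta$, then $\cN$ contains
$(\theta,180\dg)$ and the possibly empty interval
$(180\dg-\theta,\varphi_0)$. Their total length is at least $\varphi_0$,
so $|\cN|\ge105\dg$. If $\varphi_0>\theta$, then $\cN$ contains
$(180\dg-\theta,\theta)$ and $(\varphi_0,180\dg)$, so
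\[
  |\cN|\ge60\dg+2(\theta-u)-\varphi_0 .
\]
For $u\le18\dg$ we have $\theta-u\ge75\dg$, and this is at least
$102\dg$. For $u\ge18\dg$ we have $\theta-u\ge90\dg$, and it is at least
$100\dg$.

\emph{Case two: $20\dg<u<30\dg$.} Here $\alpha>2$ and $\kappa>0$. We
claim that $f_u<0$ on $(0,6u)$. The function
$\alpha\sin3u=\sin u+\sin3u+\sin5u$ is concave on $[20\dg,30\dg]$,
exceeds $2$ at the left endpoint and equals $2$ at the right one. So
\eqref{eq:Phi} proves the claim for $\varphi\le90\dg$. For
$\varphi\ge90\dg$ and $u\le22.5\dg$, it follows from \eqref{eq:mono},
because $f_{20\dg}<0$ on $(0,140\dg)$. For $\varphi\ge90\dg$ and
$u>22.5\dg$, it follows from \eqref{eq:back}, because $\kappa<u$ and
$\kappa<\psi\le90\dg$.

Thus $\cN$ contains $(180\dg-6u,6u)$. It also contains
$(-\min\{u,\kappa\},0)$, where $\Delta>0$ and both terms of $f_u$ are
negative. For $u>22.5\dg$ this gives $|\cN|\ge9u-90\dg>112\dg$. For
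$u\le22.5\dg$ we have $\kappa\ge u$, so \eqref{eq:back} is positive for
$0<\psi<\kappa$, where $\Delta<0$. Then
$|\cN|\ge(12u-180\dg)+u+\kappa>110\dg$.

\emph{Case three: $30\dg<u\le50\dg$.} Put $\eta=6u-180\dg=-2\kappa$ and
$\theta=\min\{\eta,180\dg-\eta\}$. Now $\alpha>0$, and $\Delta$ is
positive on $(0,180\dg)$ and negative on $(-\theta,0)$. We first show
that $(-\theta,0)\subset\cN$, that is,
\[
  f_u(-\psi)=2\sin\psi\sin(\psi-u)+\alpha\sin(\psi+\eta/2)>0
  \quad\text{for }0<\psi<\theta .
\]
This is clear for $\psi\ge u$. If $\psi<u\le40\dg$, it follows from
$\sin(\psi+\eta/2)>\sin\psi$ and
$\alpha\ge1+2\cos80\dg>2\sin40\dg$. If $u\ge40\dg$, the first term is at
least $\cos u-1>-0.36$, and the second is at least
$\alpha\sin(\eta/2)=\sin\eta/(2\sin u)>0.43$.

For $u\ge40\dg$ we have $\theta\ge60\dg$, and \eqref{eq:back} is negative
for $0<\psi<40\dg$. Hence $|\cN|\ge100\dg$.

For $u<40\dg$ we have $\theta=\eta<60\dg$, and it remains to show that
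$f_u<0$ on $[80\dg+\eta,180\dg)$. Since $\cos3u<0$, the function $\Phi$
is decreasing there, so it suffices to check the sign of
\[
  f_u(80\dg+\eta)=2\cos(\eta-10\dg)\cos(20\dg+7\eta/6)
  -\alpha\cos(\eta/2-10\dg).
\]
The factor $\cos(\eta/2-10\dg)$ is at least $\cos10\dg$ for
$\eta\le40\dg$, and at least $\cos(\eta-10\dg)$ for $\eta\ge20\dg$. In
either case it is at least their product. It is therefore enough to have
\[
  \big(1+2\cos(60\dg+\eta/3)\big)\cos10\dg-2\cos(20\dg+7\eta/6)>0 .
\]
This holds at $\eta=0$, and on $[0,60\dg]$ the derivative of the
left-hand side is at least $\frac73\sin20\dg-\frac23>0$.
\end{proof}

\end{document}
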